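\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\lra{\longrightarrow}
\def\ind{\operatorname{ind}}
\def\Td{\operatorname{Td}}
\def\tr{\operatorname{tr}}
\def\cH{{\mathcal H}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cT{{\mathcal T}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\wD{\widetilde D}
\def\wT{\widetilde T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An Elementary Proof of the Uniformization Theorem for Elliptic
Operators with Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

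Consider an isometry $g$ of a closed Riemannian manifold $M$ and a finite sum
\begin{equation}\label{D}
D=\sum_k D_kT^k:C^\infty(M)\lra C^\infty(M),\qquad Tu=u\circ g,
\end{equation}
whose coefficients $D_k$ are first order differential operators. Savin,
Schrohe and Sternin \cite{SSS} attach to $D$ a differential operator $\cD$ in
a Hilbert bundle over the mapping torus of $g$. Their main theorem says that
if $D$ is elliptic, then so is $\cD$, and the two indices agree. We give a
short proof of this theorem.

The difficulty is to compare two external products $D\#A$ and $\wD\#A$ on
$M\times\R$. Here $A=\partial_t+t$, and $\wD$ arises from $D$ by combining $g$
with the unit translation in $t$. In \cite{SSS} the translation is shrunk to
zero. This deformation is only strongly continuous, and to control the index
along it the authors use the finiteness theorem for operators with shifts
\cite{AL}, Schweitzer's theorem on smooth crossed products \cite{Sch}, a
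parametrix given by an infinite series, and H\"ormander's theorem on strongly
continuous families. We replace all of these by two observations.

First, the two operators are joined by the path
$$
\bigl((1-r)D+r\wD\bigr)\,\#\,
\bigl(A+ir(1-r)\arctan(-i\partial_t)(1+\Delta_x)^{1/2}\bigr),
\qquad 0\le r\le1,
$$
which is a polynomial in $r$ and hence \emph{norm continuous}. The left factor
may lose its ellipticity, but the term added to $A$ dominates $\wD-D$ and
makes up for the loss. Second, the a priori estimate that this argument needs
is the classical one, proved by freezing the coefficients, since $\wD$ is a
differential operator when viewed on the mapping torus. The Fredholm property
of $D$ comes out as a by-product.

The last section, which is not needed for the main theorem, derives the index
formula of \cite{SSS} from the ordinary Atiyah--Singer theorem, without the
index theory in Hilbert bundles \cite{Luk} used there.

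The construction of $\cD$ and both theorems are due to \cite{SSS}. The sequel
\cite{SSS2} quotes them, and we know of no other proof of the main theorem.
Different approaches to the index of $D$ can be found in \cite{NSS,SS}.
Treating an operator with shifts as a system goes back, for finite groups, to
Antonevich \cite{Ant}, and the computation of $\ind(D\#A)$ is that of Atiyah
and Singer \cite{AS1}. The path above appears to be new. It was suggested by
the relation between index and spectral flow \cite{RS}, and the commutator
estimates are of the kind familiar for Callias operators \cite{Cal}.

\section{Formulation of the Results}

\paragraph{1. Elliptic operators with shifts.}
Let $\partial g=({}^tdg)^{-1}$ be the induced map of $T^*M$, and let
$\cT w(n)=w(n+1)$.

\begin{definition}
The \emph{symbol} of \eqref{D} is the operator function
$$
\sigma(D)(x,\xi)=\sum_k\sigma(D_k)(\partial g^n(x,\xi))\,\cT^k:
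l^2(\Z)\lra l^2(\Z),
$$
where $n$ is the variable in $\Z$ and $\sigma(D_k)$ is the principal symbol.
If it is invertible for all $\xi\ne0$, then $D$ is \emph{elliptic}.
\end{definition}

\paragraph{2. The operator on the cylinder.}
Throughout, $\|\cdot\|$ is an $L^2$- or $l^2$-norm, and adjoints refer to it.
Put $\Lambda=(1+\Delta_x+t^2-\partial_t^2)^{1/2}$, and let
$\cH^s=\cH^s(M\times\R)$ be the completion of the Schwartz space in the norm
$\|\varphi\|_s=\|\Lambda^s\varphi\|$. Set
$$
\widetilde g(x,t)=(g(x),t+1),\quad \wT\varphi=\varphi\circ\widetilde g,\quad
\wD=\sum_kD_k\wT^k,\quad A=\partial_t+t.
$$
The \emph{external product} \cite[Section 9]{AS1} of two operators is
\begin{equation}\label{sharp}
P\#Q=\begin{pmatrix}P&-Q^*\\ Q&P^*\end{pmatrix}.
\end{equation}
It acts on pairs $w=(u,v)$; we omit the factor $\mathbb C^2$ from the notation
for the spaces. Expanding the square, we get the identity behind all our
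estimates:
\begin{equation}\label{square}
\|(P\#Q)w\|^2=\|Pu\|^2+\|P^*v\|^2+\|Qu\|^2+\|Q^*v\|^2
+2\operatorname{Re}([P,Q]u,v).
\end{equation}

\paragraph{3. The operator on the orbit space.}
Let $M_\Z$ be the quotient of $M\times\R$ by the powers of $\widetilde g$. Let
$\cE$ be the flat bundle over $M_\Z$ whose sections are the functions
$u:M\times\R\to l^2(\Z)$ with $u\circ\widetilde g=\cT u$. The mapping
$$
(I\varphi)(x,t,n)=\varphi(g^n(x),t+n)
$$
is unitary from $L^2(M\times\R)$ to $L^2(M_\Z,\cE)$, with inverse
$u\mapsto u(\cdot,\cdot,0)$. It identifies Schwartz functions with smooth
sections that decrease rapidly in $n$. The space $H^s(M_\Z,\cE)$ is the
completion of the latter in the norm given by
\begin{equation}\label{norm}
\|u\|_{H^s}^2=\sum_n\bigl\|(1+\Delta_{x,t}+n^2)^{s/2}\chi(t)u(x,t,n)\bigr\|^2
_{L^2(M\times\R)},
\end{equation}
where $\chi\in C_0^\infty(\R)$ is real and $\sum_n\chi(t-n)^2=1$. Finally, put
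$$
\zeta=(\xi,\tau),\qquad \delta=(1+|\zeta|^2+n^2)^{1/2},
$$
and let $l^2(\Z,\mu_{\zeta,s})$ be the space of sequences with the norm
$\|\delta^sw\|$.

\paragraph{4. The uniformization theorem.}

\begin{theorem}[{\cite[Theorem 1.3]{SSS}}]\label{main}
Let $s\in\R$.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item $I$ extends to an isomorphism $\cH^s(M\times\R)\to H^s(M_\Z,\cE)$.
\item $\cD=I(\wD\#A)I^{-1}:H^s(M_\Z,\cE)\to H^{s-1}(M_\Z,\cE)$ is a
differential operator with the operator-valued symbol
\begin{equation}\label{symbol}
\sigma(\cD)=\sigma(D)(x,\xi)\#(i\tau+t+n):
l^2(\Z,\mu_{\zeta,s})\lra l^2(\Z,\mu_{\zeta,s-1}).
\end{equation}
\item If $D$ is elliptic, then there is an $R$ such that \eqref{symbol} has a
uniformly bounded inverse for $|\zeta|\ge R$, $t\in[0,1]$.
\item If $D$ is elliptic, then $D:H^s(M)\to H^{s-1}(M)$ and $\cD$ are Fredholm
operators, and $\ind D=\ind\cD$. This number is independent of $s$.
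\end{enumerate}
\end{theorem}

Section \ref{orbit} contains the proof of (a)--(c), and Section \ref{index}
that of (d).

\begin{remark}
We have adjusted three conventions of \cite{SSS} to agree with the proofs
given there.

(i) The norm \eqref{norm} is written there over $M\times[0,1]$. Fractional
powers are nonlocal, so we have made the localization explicit. As in
\cite[Lemma 2.1]{SSS}, Fourier series in $n$ turn \eqref{norm} into the usual
Sobolev norm on sections of a line bundle over $M_\Z\times\mathbb S^1$.

(ii) The direction of the shift in the definition of $\cE$ is the one forced
by the formula for $I$.

(iii) The matrix displayed in \cite{SSS} has the off-diagonal entries of
\eqref{sharp} interchanged, whereas the relation
$\ker(D\#A)=\ker D\otimes\ker A$ used there requires \eqref{sharp}. The
interchange amounts to replacing $A$ by $\partial_t-t$. Our proof covers this
case as well: (a)--(c) are unaffected, and (d) acquires a minus sign, because
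$\partial_t-t$ has index $-1$.
\end{remark}

\paragraph{5. The index formula.}
Let $S^*M_\Z=\{|\zeta|=R\}$, oriented as in the Atiyah--Singer formula. For an
invertible endomorphism $b$ of a flat bundle over $S^*M_\Z$ put, whenever the
traces exist,
\begin{equation}\label{indt}
\ind_t b=\sum_{j\ge2}\frac{(j-1)!}{(2\pi i)^j(2j-1)!}
\int_{S^*M_\Z}\tr\bigl[(b^{-1}db)^{2j-1}\bigr]\Td(T^*_{\mathbb C}M).
\end{equation}
Here $\Td(T^*_{\mathbb C}M)$ is the Todd form of the metric. It is
$g$-invariant and is also the Todd form of the locally product metric on
$M_\Z$. A term with $j=1$ would have degree less than $\dim S^*M_\Z$, so we
omit it.

\begin{theorem}[{\cite[Theorem 1.5]{SSS} for $\dim M>1$}]\label{formula}
If $D$ is elliptic and $\dim M\ge1$, then $\ind_t\sigma(\cD)$ is well defined
and equals $\ind\cD$.
\end{theorem}

This is proved in Section \ref{cohom}.

\section{Passage to the Orbit Space}\label{orbit}

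\paragraph{1. Sobolev spaces.}
Let $\mathcal K^s$ be the space of sequences $(v_n)$ on the cylinder with the
squared norm $\sum_n\|(1+\Delta_{x,t}+n^2)^{s/2}v_n\|^2$. Put
$\chi_n(t)=\chi(t-n)$ and
$$
J\varphi=(\chi_n\varphi)_n,\qquad J^*(v_n)=\sum_n\chi_nv_n,\qquad
\text{so that } J^*J=1.
$$
Since $\wT$ is unitary and commutes with $\Delta_{x,t}$, we have
$\|I\varphi\|_{H^s}=\|J\varphi\|_{\mathcal K^s}$.

For integers $s\ge0$ the norm of $\cH^s$ is described by \eqref{integer}, and
that of $\mathcal K^s$ by the same formula with $n$ in place of $t$, summed
over $n$. The supports of the $\chi_n$ have bounded overlap, and $t-n$ is
bounded on them. By the Leibniz rule, $J:\cH^s\to\mathcal K^s$ and
$J^*:\mathcal K^s\to\cH^s$ are therefore bounded. Duality and interpolation
extend this to all real $s$. Now $J^*J=1$ gives
$\|J\varphi\|_{\mathcal K^s}\asymp\|\varphi\|_s$, which is (a).

\paragraph{2. The symbol.}
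The $n$-th component of $I\varphi$ is $\wT^n\varphi$. Hence
\begin{equation}\label{conj}
IAI^{-1}=\partial_t+t+n,\qquad
I\wD I^{-1}=\mathbf D:=\sum_k(T^nD_kT^{-n})\,\cT^k.
\end{equation}
Each $D_k$ is a vector field plus a function, and isometries preserve the
sup-norms of these and of their covariant derivatives. Thus $\mathbf D$ is a
first order differential operator on $M$ whose coefficients are bounded
operators in $l^2(\Z)$, smooth in the operator norm. Its principal symbol is
$\sigma(D)$, and that of $\mathbf D^*$ is $\sigma(D)^*$.

Since $|\delta(n+k)-\delta(n)|\le|k|$, for fixed $k$ and $s$ we have
\begin{equation}\label{weight}
\delta(n)^s/\delta(n+k)^s=1+O\bigl((1+|\zeta|)^{-1}\bigr)
\quad\text{uniformly in }n.
\end{equation}
So the coefficients of $\mathbf D$, $\mathbf D^*$ and their derivatives are
also uniformly bounded in $l^2(\Z,\mu_{\zeta,s})$. The embedding of this space
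in $l^2(\Z,\mu_{\zeta,s-1})$ is compact and has norm $(1+|\zeta|^2)^{-1/2}$.
Consequently \eqref{symbol}, which is affine in $\zeta$, is bounded together
with its $(x,t)$-derivatives, while its $\zeta$-derivatives and the omitted
zero order terms of $\mathbf D$, $\mathbf D^*$ are compact and
$O(|\zeta|^{-1})$. These are the properties required of a symbol in
\cite[Section 3.3]{NSSS}, and (b) follows.

\paragraph{3. Ellipticity.}
From now on $D$ is elliptic. Write $p=\sigma(D)(x,\xi)$, $q=i\tau+t+n$ and
$\sigma=p\#q$. By norm continuity, homogeneity and compactness of $S^*M$,
\begin{equation}\label{lower}
\|pu\|\ge c|\xi|\,\|u\|,\qquad \|p^*u\|\ge c|\xi|\,\|u\|
\end{equation}
with $c>0$. Also $\|[p,q]\|\le C|\xi|$, because $[\cT^k,n]=k\cT^k$. For
finitely supported $w$, $t\in[0,1]$ and large $|\zeta|$, identity
\eqref{square} gives
$$
\|\sigma w\|^2\ge\sum_n\bigl(c^2|\xi|^2-C|\xi|+\tau^2+(t+n)^2\bigr)|w(n)|^2
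\ge c_1^2\|\delta w\|^2 .
$$
Apply this to $\delta^{s-1}w$. By \eqref{weight} the operator
$[\sigma,\delta^{s-1}]\delta^{1-s}$ is uniformly bounded, so
$$
c_1\|\delta^sw\|\le\|\delta^{s-1}\sigma w\|+C\|\delta^{s-1}w\|.
$$
As $\delta\ge|\zeta|$, the last term is absorbed on the left for large
$|\zeta|$. Thus \eqref{symbol} is uniformly bounded below. It also has index
zero, being a compact perturbation of the isomorphism $0\#(i+n)$. This proves
(c).

\section{Preservation of the Index}\label{index}

We use the following textbook fact \cite[Section 19.1]{Hor}.
\begin{itemize}
\item[(F)] A bounded operator $B$ between Hilbert spaces that satisfies
$\|w\|\le C(\|Bw\|+\|Kw\|)$ with a compact $K$ has closed range and
finite-dimensional kernel. These two properties, and the index in
$\Z\cup\{-\infty\}$, are preserved under compact perturbations and under
perturbations of small norm.
\end{itemize}

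\paragraph{1. The elliptic estimate.}
Introduce the symmetric operators
$$
\Lambda_x=(1+\Delta_x)^{1/2},\qquad V=\arctan(-i\partial_t)\,\Lambda_x .
$$
The Fourier transform in $t$ takes $\wD-D$ to $\sum_k(e^{ik\tau}-1)D_kT^k$,
and $|e^{ik\tau}-1|\le C|\arctan\tau|$ for each $k$. Hence, for Schwartz
functions $\varphi$,
\begin{equation}\label{diff}
\|(\wD-D)\varphi\|+\|(\wD^*-D^*)\varphi\|\le C\|V\varphi\|.
\end{equation}

\begin{lemma}\label{ell}
Each of the operators $P=\wD,\wD^*,D,D^*$ satisfies
\begin{equation}\label{garding}
\|\Lambda_x\varphi\|\le C(\|P\varphi\|+\|\varphi\|)
\end{equation}
on the cylinder. For $D$ and $D^*$ the same estimate holds on $M$.
\end{lemma}

\begin{proof}
For the differential operator \eqref{conj} we have
$$
\|u\|_{H^1(M,l^2(\Z))}\le C(\|\mathbf Du\|+\|u\|)
$$
by the usual argument. For the principal part with coefficients frozen at a
point, this is Plancherel's theorem together with \eqref{lower}. By norm
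continuity of the coefficients it persists for $u$ supported in a small ball,
and a partition of unity gives it for all $u$. Take $u=(I\varphi)(\cdot,t)$,
square, and integrate over $t\in[0,1]$. This is \eqref{garding} for $\wD$.

By \eqref{diff} it follows that
$\|\Lambda_x\varphi\|\le C(\|D\varphi\|+\|\varphi\|+\|V\varphi\|)$. Insert
$\varphi=f(x)\eta(t)$, where $\|\eta\|=1$ and the Fourier transform of $\eta$
is supported in $|\tau|\le1/(2C)$. Then
$C\|V\varphi\|\le\frac12\|\Lambda_xf\|$, and we get the estimate for $D$ on
$M$. Integration in $t$ gives it on the cylinder. The adjoints are treated in
the same way.
\end{proof}

\paragraph{2. A norm continuous homotopy.}
For $0\le r\le1$ set
$$
P_r=(1-r)D+r\wD,\qquad S_r=-i\partial_t+r(1-r)V,\qquad B_r=P_r\#(t+iS_r).
$$
Then $B_0=D\#A$, $B_1=\wD\#A$, and $B_r$ is a polynomial in $r$ whose
coefficients are bounded operators $\cH^1\to\cH^0$.

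\begin{proposition}\label{path}
Each of the operators $B=B_r$ and $B=B_0^*$ satisfies
\begin{equation}\label{apriori}
\|w\|_1\le C(\|Bw\|+\|w\|),\qquad w\in\cH^1,
\end{equation}
with a constant that may depend on $r$.
\end{proposition}

\begin{proof}
We may take $w=(u,v)$ in the Schwartz space. The commutators
$$
[\wD,t]=\sum_kkD_k\wT^k,\qquad [t,V]=i(1-\partial_t^2)^{-1}\Lambda_x,
$$
$$
[P_r,V]=\arctan(-i\partial_t)[P_r,\Lambda_x]
$$
are bounded from $\cH^1$ to $\cH^0$. For the last one, note that $\Lambda_x$
commutes with the shifts and is a scalar pseudodifferential operator of order
one \cite{See}, so that $[D_k,\Lambda_x]$ has order one. Since
$(t\mp iS_r)(t\pm iS_r)=t^2+S_r^2\pm i[t,S_r]$, identity \eqref{square} yields
\begin{equation}\label{energy}
\|P_ru\|^2+\|P_r^*v\|^2+\|tw\|^2+\|S_rw\|^2\le\|B_rw\|^2+C\|w\|_1\|w\|.
\end{equation}
Since $\tau\arctan\tau\ge0$ and $\Lambda_x>0$, we have
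\begin{equation}\label{sign}
\|\partial_tw\|^2+r^2(1-r)^2\|Vw\|^2\le\|S_rw\|^2.
\end{equation}
Moreover,
\begin{equation}\label{xder}
\|\Lambda_xw\|\le C(\|P_ru\|+\|P_r^*v\|+\|S_rw\|+\|w\|).
\end{equation}
Indeed, for $r=0,1$ this is Lemma \ref{ell}. For $0<r<1$, apply the lemma to
$D,D^*$ and replace them by $P_r,P_r^*$. The error is $O(\|Vw\|)$ by
\eqref{diff}, hence $O(\|S_rw\|)$ by \eqref{sign}.

Together, \eqref{energy}--\eqref{xder} give
$$
\|w\|_1^2=\|\Lambda_xw\|^2+\|tw\|^2+\|\partial_tw\|^2
\le C\bigl(\|B_rw\|^2+\|w\|_1\|w\|\bigr),
$$
and \eqref{apriori} follows. The argument for $B_0^*=D^*\#(-A)$ is the same as
for $B_0$.
\end{proof}

\paragraph{3. Proof of assertion (d).}
By Lemma \ref{ell} and Proposition \ref{path}, Corollary \ref{fred} of the
Appendix applies to $D$ and $B_0$. So they are Fredholm for all $s$, and their
indices can be computed from kernels in $H^1(M)$ and $\cH^1$. Now $[D,A]=0$,
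the kernel of $A$ is spanned by $e^{-t^2/2}$, and $A^*$ is injective. Hence
\eqref{square} shows that
$$
\ker B_0=\ker D\otimes e^{-t^2/2},\qquad
\ker B_0^*=\ker D^*\otimes e^{-t^2/2},
$$
and $\ind B_0=\ind D$.

By Proposition \ref{path} and (F), the index of $B_r:\cH^1\to\cH^0$ is
constant in $r$. Thus $B_1=\wD\#A$ is a Fredholm operator of index $\ind D$
for $s=1$, and by Lemma \ref{liouville} for every $s$. By (a), the same holds
for $\cD$. Theorem \ref{main} is proved.\qed

\section{The Cohomological Formula}\label{cohom}

As in \cite{SSS}, where the idea is credited to Rozenblum \cite{Roz}, we prove
Theorem~\ref{formula} by passing to a symbol that differs from the identity by
an operator of finite rank. Here that symbol is explicit.

Multiplication by the constant matrix $(0\#1)^{-1}$ changes neither index, and
takes $\wD\#A$ to $t+iH$ and $\sigma(\cD)$ to $t+n+i|\zeta|h$, where
$$
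H=\begin{pmatrix}-i\partial_t&-i\wD^*\\ i\wD&i\partial_t\end{pmatrix},\qquad
h=\frac1{|\zeta|}\begin{pmatrix}\tau&-ip^*\\ ip&-\tau\end{pmatrix}.
$$
Both are symmetric, and $h^2\ge c>0$ by \eqref{lower}. Fix a smooth function
$\rho(y)$ with values in $[0,1]$, support in $[-1,1]$ and $\rho(0)=1$. Put
$$
\rho_r=1-r+r\rho,\qquad \kappa_r=\frac{i\rho_r}{y+i\rho_r},\qquad
a_r=1+\kappa_r(h-1).
$$
Functions of $y$ are evaluated at $y=(t+n)/R$ in the fibers of $\cE$ and at
$y=t/R$ on the cylinder. Note that $a_1-1$ has finite rank.

\paragraph{1. The topological index.}

\begin{lemma}\label{top}
The number $\ind_t\sigma(\cD)$ is well defined and independent of $R$. For
large $R$ the symbol $a_1$ is invertible, and $\ind_t\sigma(\cD)=\ind_ta_1$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\cD)$. Solutions of $\sigma w=0$ decrease rapidly in $n$,
so the invertibility of \eqref{symbol} does not depend on $s$; take $s=1$. In
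$l^2(\Z)$ the form $d\sigma$ is bounded and $\sigma^{-1}$ is Hilbert--Schmidt.
So $\omega=\sigma^{-1}d\sigma$ is a smooth Hilbert--Schmidt valued form with
$d\omega=-\omega^2$. For $j\ge2$ the form $\tr\omega^{2j-1}$ therefore exists,
and $d\tr\omega^{2j-1}=-\tr\omega^{2j}=0$. By Stokes' theorem, \eqref{indt}
does not depend on $R$. For the same reason it is invariant under smooth
homotopies of invertible elements of the form $1+{}$Hilbert--Schmidt.

We claim that $a_r$ is such a homotopy for large $R$. The commutator of the
band matrix $h$ with a Lipschitz function of $y$ is $O(1/R)$. If $a_rw=0$,
then
\begin{align*}
0=\|(y+i\rho_rh)w\|^2&=\|yw\|^2+\|\rho_rhw\|^2+(i[y\rho_r,h]w,w)\\
&\ge\bigl((y^2+c\rho^2-C/R)w,w\bigr).
\end{align*}
Hence $w=0$, and $a_r$ is invertible by the Fredholm alternative. Thus
$\ind_ta_1=\ind_ta_0$.

Finally, $\sigma=(y+i)a_0$ on $S^*M_\Z$, up to a constant factor on the left.
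So $\omega$ is conjugate to $\alpha+\beta$, where $\alpha=(y+i)^{-1}dy$ and
$\beta=(da_0)a_0^{-1}$. As $\alpha$ is a closed multiple of $dt$ and
$d\beta=\beta^2$, the form
$$
\tr\omega^{2j-1}-\tr\beta^{2j-1}=(2j-1)\tr(\alpha\beta^{2j-2})
=-(2j-1)\,d\tr(\alpha\beta^{2j-3})
$$
is exact. Therefore $\ind_t\sigma=\ind_ta_0$.
\end{proof}

\paragraph{2. The analytic index.}
We use the Atiyah--Singer theorem \cite{AS3} in the following form: a
classical elliptic pseudodifferential operator in a flat bundle of finite rank
over $M_\Z$, with principal symbol $b$, has index $\ind_tb$.

\begin{lemma}\label{an}
For large $R$ one has $\ind\cD=\ind_ta_1$.
\end{lemma}

\begin{proof}
Step 1. If $B$ is regular of order $m$ (see the Appendix), let $\{B\}$ be the
class of $\Lambda^{s-m}B\Lambda^{-s}$ in the Calkin algebra; cf.\ \cite{Cor}.
Since $s$ is arbitrary by Lemma \ref{liouville}, the map $B\mapsto\{B\}$
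respects products, adjoints and positivity. It vanishes on operators of lower
order.

Let $\psi(y)$ be smooth, odd and nondecreasing, equal to $y$ on $[-1,1]$ and
constant for $y\ge2$. Regard $\psi,\rho$ as operators of order zero, and put
$\mathbf t=\{t\}$, $\mathbf h=\{H\}$ with $m=1$. These four elements are
self-adjoint, $\mathbf t$ commutes with the other three, and
$$
\rho\mathbf t=0,\qquad \psi\mathbf t\ge0,\qquad
\|[\psi,\mathbf h]\|+\|[\rho,\mathbf h]\|=O(1/R).
$$
The normal element $\mathbf t+i\mathbf h$ is invertible by Theorem
\ref{main}(d), so $\mathbf t^2+\mathbf h^2\ge c>0$. Consider the path
$Z_r=(1-r)\mathbf t+r\psi+i\rho_r\mathbf h$. Up to $O(1/R)$, both $Z_r^*Z_r$
and $Z_rZ_r^*$ equal
$$
((1-r)\mathbf t+r\psi)^2+\rho_r\mathbf h^2\rho_r
\ \ge\ r^2\psi^2+\rho_r(\mathbf t^2+\mathbf h^2)\rho_r
\ \ge\ r^2\psi^2+c\rho_r^2 .
$$
The last function has a positive lower bound independent of $r$ and $R$. So
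for large $R$ all $Z_r$ are invertible, and $\ind\cD=\ind Z_0=\ind Z_1$. Here
$$
Z_1=(\psi+i\rho)\bigl(1+\kappa_1(\mathbf h-1)\bigr),
$$
and the first factor is an invertible function.

Step 2. Let $\theta(t)$ be a real cut-off function equal to one on so long an
interval that $\kappa_1H\theta=\kappa_1H$. Put $G=\theta G_0^*G_0\theta$,
where $G_0$ is a properly supported classical pseudodifferential operator with
principal symbol $|\zeta|^{-1/2}$. Then $G\ge0$ is regular of order $-1$, and
$\{G\}^2=\{G\Lambda^2G\}=\theta^4$. Hence $\{G\}=\theta^2$, and the operator
$$
F=1+\kappa_1(HG-1)
$$
represents $1+\kappa_1(\mathbf h-1)$. Thus $\ind\cD=\ind F$.

For a large integer $N$ the Schwartz kernel of $F-1$ is supported in
$|t|,|t'|<N$. So the index does not change if we restrict $F$ to
$M\times[-N,N]$ and glue the ends by $\widetilde g^{2N}$. This gives a
$2N$-fold covering of $M_\Z$. Functions on it are sections of a flat bundle of
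rank $2N$ over $M_\Z$, in which $\wT$ acts as the cyclic shift. Thus $F$
becomes a classical pseudodifferential operator on $M_\Z$. Its principal
symbol is the block of $a_1$ with $-N\le t+n<N$, and outside this block $a_1$
is the identity. The Atiyah--Singer theorem gives $\ind F=\ind_ta_1$.
\end{proof}

Lemmas \ref{top} and \ref{an} prove Theorem \ref{formula}.

\section*{Appendix. The Sobolev Scale on the Cylinder}
\addcontentsline{toc}{section}{Appendix. The Sobolev Scale on the Cylinder}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}\setcounter{theorem}{0}

\paragraph{Orders of operators.}
The operator $\Lambda$ has discrete spectrum. The spaces $\cH^s$ form an
interpolation scale with compact embeddings, and $\cH^{-s}$ is dual to
$\cH^s$. For integers $s\ge0$,
\begin{equation}\label{integer}
\|\varphi\|_s^2\asymp\sum_{j+k+l\le s}\|t^j\partial_t^k\nabla_x^l\varphi\|^2.
\end{equation}
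This follows by the binomial formula from the corresponding standard facts for
the commuting operators $1+\Delta_x$ and $t^2-\partial_t^2$.

An operator $B$ has \emph{order} $m$ if it is bounded from $\cH^s$ to
$\cH^{s-m}$ for all $s$. We call it \emph{regular} if, in addition,
$[\Lambda^2,B]$ has order $m+1$. Sums, products and adjoints of regular
operators are regular. By \eqref{integer}, duality and interpolation, $D_k$,
$t$ and $\partial_t$ are regular of order one, and $T^k$ and $\wT^k$ are
regular of order zero; note that $[\Lambda^2,\wT^k]=-(2kt+k^2)\wT^k$. Hence
$D\#A$ and $\wD\#A$ are regular of order one.

\paragraph{Independence of the Sobolev exponent.}
The next two statements and their proofs apply equally to the scale $H^s(M)$,
with $\Lambda_x$ in place of $\Lambda$. In that scale $D$ is regular of order
one.

\begin{lemma}\label{liouville}
If $B$ is regular of order $m$, then $\Lambda^{s-m}B\Lambda^{-s}$ is
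independent of $s$ modulo compact operators in $L^2$.
\end{lemma}

\begin{proof}
By interpolation, $\Phi(z)=\Lambda^{z-m}B\Lambda^{-z}$ is bounded on every
vertical strip in $\mathbb C$. It is entire, since its matrix entries in an
eigenbasis of $\Lambda$ are. The difference
$\Phi(z+2)-\Phi(z)=\Lambda^{z-m}[\Lambda^2,B]\Lambda^{-z-2}$ has order $-1$
and so is compact. In the Calkin algebra, $\Phi$ is therefore periodic, hence
bounded, hence constant by Liouville's theorem.
\end{proof}

\begin{corollary}\label{fred}
Let $B$ be regular of order one, and let $B$ and $B^*$ satisfy
\eqref{apriori}. Then $B:\cH^s\to\cH^{s-1}$ is Fredholm for all $s$, and its
index is $\dim\ker B-\dim\ker B^*$, with both kernels taken in $\cH^1$.
\end{corollary}

\begin{proof}
By (F) and the lemma, $B$ and $B^*$ have closed range on each $\cH^s$, and
their kernels have finite dimensions $k(s)$ and $k^*(s)$. By duality $B$ is
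Fredholm of index $k(s)-k^*(1-s)$, which is independent of $s$ by the lemma.
Since $k$ and $k^*$ are nonincreasing (cf.\ the Appendix of \cite{SSS}),
\[
\ind B=k(1)-k^*(0)\le k(1)-k^*(1)\le k(0)-k^*(1)=\ind B.\qedhere
\]
\end{proof}

\end{document}
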